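# A Complexity Classification of Admissibility in Omega-Regular Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brenguier, Raskin and Sassolas proved that the winning coalition problem for iteratively admissible strategies is PSPACE-complete in multiplayer games with Muller objectives. We determine the complexity of this problem for each Muller condition separately. It is always complete for one of P, NP, $\Delta_2^p$, $\Delta_3^p$ and PSPACE, and four simple patterns decide which. For every other $\omega$-regular condition with a neutral letter, it is PSPACE-hard. The classification rests on a polynomial-time equivalence between iterated elimination and two-player assume-guarantee games. This equivalence also shows that the problem is 2EXPTIME-complete for LTL objectives.

## 1 Introduction

A system whose components have distinct specifications is naturally modelled by a multiplayer game on a graph. To predict how such a game is played, one may discard every strategy that is *dominated*, meaning that another strategy is never worse and sometimes better. Once all players have done so, further strategies become dominated and are discarded in turn. The strategies that are never discarded are *iteratively admissible*. Berwanger [1] showed that, for $\omega$-regular objectives, this process terminates with a nonempty result.

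Brenguier, Raskin and Sassolas [3] studied the *winning coalition problem*: is there an iteratively admissible profile under which some given players win and some given players lose? Their main theorem states that it is PSPACE-complete for Muller objectives given by circuits. For Büchi objectives they reduce it to parity games.

The lower bound in that theorem is inherited from zero-sum games with one large winning condition. It leaves open what the elimination itself costs when many players each have a simple objective. We answer this question for all Muller conditions. Fix a condition, or finitely many, and let each player apply one of them to his own colouring of the graph. The winning coalition problem is then complete for one of five classes, and the class can be read off the conditions (Theorem 5.1). Figure 1 gives examples. In particular, PSPACE-hardness holds for one fixed condition on three colours.

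| Condition of each player | Complete for |
|---|---|
| Büchi; co-Büchi; Rabin with one pair | P |
| $\mathsf{GF}a_1\wedge\dots\wedge\mathsf{GF}a_k$ with $k\ge2$ | NP |
| the negation of the previous line; Streett with $k\ge1$ pairs | $\Delta_2^p$ |
| Rabin with two pairs | $\Delta_3^p$ |
| Rabin with $k\ge3$ pairs; $(\mathsf{GF}a\wedge\mathsf{GF}b)\Rightarrow\mathsf{GF}c$ | PSPACE |

*Figure 1: The winning coalition problem for some fixed conditions.*

Behind the classification is a transfer theorem that holds for any class of Muller conditions (Theorem 4.1). The whole elimination can be carried out by solving polynomially many zero-sum games with objectives $(W_1\wedge\dots\wedge W_r)\Rightarrow W_0$, where each $W_j$ is the objective of one player. Conversely, elimination simulates these games, and even adaptive sequences of them.

The transfer theorem gives an algorithm that is polynomial in the graph and has no other exponential cost than in the total number of colours. As a consequence, the problem is 2EXPTIME-complete when the objectives are LTL formulas (Corollary 4.5). Applying [3] after determinization gives only 2EXPSPACE.

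Finally, every $\omega$-regular condition with a neutral letter that is not a Muller condition makes the problem PSPACE-hard (Theorem 6.1). The classification below PSPACE is therefore exhaustive for such conditions. The remaining problems are in EXPTIME, and both PSPACE-complete and EXPTIME-complete cases occur. We do not determine the line between these two.

**Related work.** The characterization of admissible strategies by values is due to Berwanger [1]. The description of their outcomes through "Help!"-states, and the computation of values by zero-sum games, are due to [3]. We reprove these facts in a sharper form. In [3] the zero-sum objective gains a level of nesting in each round, whereas ours keeps the same shape throughout.

One round of elimination is studied in [2], where the Büchi case is shown to be polynomial. Polynomial-time algorithms for parity games were announced in 2026 (see [5] and its references). Combined with [3], they put the iterated Büchi case in P. We do not claim that entry of Figure 1 as new, although our proof does not use those algorithms.

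For Nash equilibria, the analogous problem is NP-complete for both co-Büchi and Streett objectives [15]. Under the usual complexity assumptions, admissibility is thus easier in the first case and harder in the second. The format of our classification follows Schaefer [14]. Our lower bounds adapt games of Emerson and Jutla [6] and of Hunter and Dawar [10]. Section 6 uses the literal players of [3], and a monoid argument in the spirit of Fleischer and Kufleitner [8].

**Organization of the paper.** Section 2 contains the definitions. Section 3 describes the elimination for prefix-independent objectives. Section 4 proves the transfer theorem and Section 5 the classification. Section 6 treats the other $\omega$-regular conditions.

## 2 Definitions

### 2.1 Multiplayer games

A *game* has a finite set $\Pi$ of players, a finite graph $(V,E)$ in which every state has a successor, a partition $V=\biguplus_{i\in\Pi}V_i$, and an objective $\mathrm{Win}_i$ for each player. A *history* is a nonempty finite path and a *run* is an infinite path. An objective is a set of runs. Every history counts as an extension of itself. For $A\subseteq V$, we write $\mathsf FA$ and $\mathsf{GF}A$ for the sets of runs that visit $A$ at least once and infinitely often.

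A *strategy* of player $i$ chooses a successor after every history ending in $V_i$. A path is *compatible* with the strategy if all moves of $i$ along it follow the strategy. A *profile*, with one strategy per player, has a unique *outcome* from each state. A run is an outcome of a profile in a product $\prod_jS_j$ exactly when, for each $j$, it is compatible with some member of $S_j$.

We also use zero-sum games between Eve and Adam. These may have *terminals*, where the play stops with a prescribed winner. We rely on the following results.

- **(G1)** Games with $\omega$-regular objectives are determined, with finite-memory strategies. A player who can enforce a Rabin objective can do so positionally. A Muller condition on $k$ colours becomes a parity condition after a product with a deterministic automaton whose size depends only on $k$ [9].
- **(G2)** Whether a player can enforce a Streett objective is decidable in coNP [6], and in P if he owns all states [7].
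- **(G3)** Muller games with $N$ states and $k$ colours are solvable in time $(k^kN)^{O(1)}$ [4].

### 2.2 Winning conditions

**Definition 2.1 (Types).** A *type* is an $\omega$-regular language $L\subseteq\Sigma^\omega$, other than $\emptyset$ and $\Sigma^\omega$, that has a *neutral letter* $\sharp$. This means that two words which coincide after erasing $\sharp$ are both in $L$ or both outside it. An *objective of type $L$* is given by a labelling $\lambda:V\to\Sigma^+$, and consists of the runs $\rho$ with $\lambda(\rho_0)\lambda(\rho_1)\cdots\in L$.

Labelling by single letters is equally general, since states can be subdivided and labels padded with $\sharp$. The other letters are called *colours*. Safety, reachability, Muller and weak Muller conditions all have a neutral letter, which marks the uncoloured states.

A type is a *Muller type* if membership depends only on the set of colours that occur infinitely often. We then identify the type with its family $\mathcal F$ of accepted sets, and labels with sets of colours. Labelling every state with one member, or one non-member, of $\mathcal F$ gives a constant objective. For an infinite class of Muller types we allow any encoding that exhibits one member and one non-member.

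### 2.3 Admissibility

Let $S=\prod_jS_j$ and $\sigma,\sigma'\in S_i$. We write $\sigma\succeq\sigma'$ if, from every state and against every profile of $S_{-i}=\prod_{j\ne i}S_j$, the strategy $\sigma$ wins whenever $\sigma'$ does. We say that $\sigma$ *dominates* $\sigma'$ in $S$ if $\sigma\succeq\sigma'$ and not $\sigma'\succeq\sigma$.

Let $S^0$ be the set of all profiles. Let $S_i^{n+1}$ consist of the strategies of $S_i^n$ that are not dominated in $S^n$. The profiles in $S^*=\bigcap_nS^n$ are *iteratively admissible*.

The process acts independently on the histories that start from each state. It is therefore unaffected by taking the product of the game with deterministic automata.

### 2.4 Decision problems

Let $\Gamma$ be a nonempty class of types. In the following problems, all objectives have their types in $\Gamma$ and their number is unbounded.

**Winning coalition problem $\mathrm{WC}(\Gamma)$.** The input is a game, an initial state and two sets of players. Is there a profile in $S^*$ whose outcome is winning for all players of the first set and losing for all players of the second?

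**Assume-guarantee problem $\mathrm{AG}(\Gamma)$.** The input is a zero-sum game with terminals, in which Eve's objective on infinite runs is $(W_1\wedge\dots\wedge W_r)\Rightarrow W_0$. Does Eve win from the initial state? We call $W_1,\dots,W_r$ the *assumptions* and $W_0$ the *guarantee*.

**Run problem $\mathrm{Run}(\Gamma)$.** The input is a graph, an initial state and two lists of objectives. Does some run satisfy all objectives of the first list and none of the second?

### 2.5 Values

Let $O^n$ be the set of outcomes of $S^n$ from all states, and $T^n$ the set of their prefixes. Let $\sigma\in S_i^n$, and let $h\in T^n$ be compatible with $\sigma$. We write $O^n(\sigma,h)$ for the set of runs of $O^n$ that extend $h$ and are compatible with $\sigma$. These are the outcomes of $\sigma$ against the profiles of $S^n_{-i}$ compatible with $h$, so the set is nonempty.

**Definition 2.2 (Value).** Put $\chi^n(\sigma,h)=1$ if all runs of $O^n(\sigma,h)$ are in $\mathrm{Win}_i$, $-1$ if none is, and $0$ otherwise. The *value* $\mathrm{val}_i^n(h)$ is the maximum of $\chi^n(\sigma,h)$ over the strategies $\sigma\in S_i^n$ compatible with $h$. A strategy attaining it is *$n$-optimal at $h$*.

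Two facts follow directly.

- **(V1)** $\mathrm{val}_i^n(h)\ge0$ if and only if a run of $O^n\cap\mathrm{Win}_i$ extends $h$.
- **(V2)** If $h$ ends in $V_i$, its value is the maximum of the values of its successors in $T^n$. If $h$ ends outside $V_i$ and has value $1$, all its successors in $T^n$ have value $1$.

## 3 Prefix-independent objectives

We describe the surviving outcomes by a set of edges and one set of states per player. Start with $E^0=E$, $K_i^0=V$ and $U_i^0=\emptyset$. Viewing states as one-state histories, define:

- $E^{n+1}$ is $E^n$ without the edges $(u,v)$ such that $u\in V_i$ and $\mathrm{val}_i^n(v)<\mathrm{val}_i^n(u)$;
- $H_i^n$ is the set of states $u\notin V_i$ with $\mathrm{val}_i^n(u)=0$ that have at least two $E^n$-successors with $\mathrm{val}_i^n\ge0$;
- $K_i^{n+1}=K_i^n\cap\big(H_i^n\cup\{v\mid\mathrm{val}_i^n(v)=-1\}\big)$;
- $U_i^{n+1}=\{v\mid\mathrm{val}_i^n(v)=1\}$.

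Let $R^n$ be the set of runs of $(V,E^n)$ that lie in $\bigcap_i(\mathrm{Win}_i\cup\mathsf{GF}K_i^n)$, and put
$$\Omega_i^n=\mathsf FU_i^n\ \cup\ \mathrm{Win}_i\ \cup\ (\mathsf{GF}K_i^n\setminus R^n).$$

**Theorem 3.1.** *Suppose that all objectives are prefix-independent.*

*(a) $O^n=R^n$, and $T^n$ is the set of histories of $(V,E^n)$.*

*(b) Let $h\in T^n$ end in $v$. Then $\mathrm{val}_i^n(h)=-1$ if and only if no run of $R^n\cap\mathrm{Win}_i$ starts in $v$. Also, $\mathrm{val}_i^n(h)=1$ if and only if player $i$ can enforce $\Omega_i^n$ from $v$ in $(V,E^n)$.*

*(c) For some $n\le|E|+|\Pi||V|$ we have $E^{n+1}=E^n$ and $K_i^{n+1}=K_i^n$ for all $i$. For any such $n$, the set of outcomes of $S^*$ is $R^n$.*

The next two lemmas hold for arbitrary objectives.

### 3.1 Patching strategies

Fix $n$ and a strategy $\sigma$ of player $i$. A history $g$ compatible with $\sigma$ is

- *settled* if some strategy of $S_i^n$ is compatible with $g$ and agrees with $\sigma$ on all extensions of $g$;
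- *hopeful* if some run of $O^n\cap\mathrm{Win}_i$ extends $g$ and is compatible with $\sigma$, and $\mathrm{val}_i^m(g)\ne1$ for all $m<n$.

**Lemma 3.2.** *The following hold for all $n$ and $i$.*

*(a) Let $\sigma^0\in S_i^n$, and let $A$ be a set of histories compatible with $\sigma^0$, none of which extends another. Let $\sigma$ agree with $\sigma^0$ except on extensions of members of $A$. If every such extension that is compatible with $\sigma$ is settled or hopeful, then $\sigma\in S_i^n$.*

*(b) A strategy of $S_i^n$ lies in $S_i^{n+1}$ if and only if it is $n$-optimal at every history of $T^n$ compatible with it.*

*(c) For each $h\in T^n$, some strategy of $S_i^n$ is compatible with $h$ and $n$-optimal at all compatible extensions of $h$ in $T^n$.*

*(d) $S_i^{n+1}\ne\emptyset$. If $h\in T^{n+1}$ and $\mathrm{val}_i^n(h)=\pm1$, then $\mathrm{val}_i^{n+1}(h)=\mathrm{val}_i^n(h)$.*

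In particular, (a) allows *grafting*: at each $g\in A$ we may switch to any strategy of $S_i^n$ compatible with $g$. We refer to the second part of (d) as *persistence*.

*Proof.* We use induction on $n$.

(a) Suppose that $\sigma\in S_i^m$ with $m<n$, and let $g\in T^m$ be compatible with $\sigma$. By (b), it suffices to show that $\sigma$ is $m$-optimal at $g$.

If $g$ is settled, then $\sigma$ has the same runs through $g$ as a strategy of $S_i^n\subseteq S_i^{m+1}$, which is $m$-optimal. If $g$ is hopeful, then $0\le\chi^m(\sigma,g)\le\mathrm{val}_i^m(g)\le0$.

Otherwise $g$ extends no member of $A$. The sets $O^m(\sigma,g)$ and $O^m(\sigma^0,g)$ then differ only in runs through members of $A\cap T^m$. At each such member both strategies are $m$-optimal, so they obtain the same results there: wins only, losses only, or both. Hence $\chi^m(\sigma,g)=\chi^m(\sigma^0,g)=\mathrm{val}_i^m(g)$.

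(b) Suppose that $\chi^n(\sigma,h)<\chi^n(\sigma',h)$. Then $\sigma$ always loses after $h$, or $\sigma'$ always wins after $h$. So grafting $\sigma'$ onto $\sigma$ at $h$ gives a strategy that dominates $\sigma$.

Conversely, let $\sigma$ be optimal everywhere. Suppose that, from some state, $\sigma'\in S_i^n$ wins and $\sigma$ loses against a profile of $S^n_{-i}$. The longest common prefix $h$ of the two outcomes ends in $V_i$, and
$$0\le\chi^n(\sigma',h)\le\mathrm{val}_i^n(h)=\chi^n(\sigma,h)\le0.$$
So there are $\tau,\tau'\in S^n_{-i}$ compatible with $h$ such that $\sigma$ wins against $\tau$ and $\sigma'$ loses against $\tau'$. Graft $\tau'$ onto $\tau$ at $h\sigma'(h)$, player by player. Against the resulting profile $\sigma$ wins and $\sigma'$ loses, so $\sigma'$ does not dominate $\sigma$.

(c) Outside the extensions of $h$, let $\sigma$ copy a strategy of $S_i^n$ compatible with $h$. From $h$ on, as long as the history is in $T^n$ and has value $0$, let $\sigma$ follow a chosen run of $O^n\cap\mathrm{Win}_i$. It chooses a new run only when another player deviates from the current one.

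At the first history $g$ that is outside $T^n$ or has value $\pm1$, let $\sigma$ switch for good to a strategy of $S_i^n$ compatible with $g$. If $g\in T^n$, choose it optimal at $g$, so that it is also optimal at all compatible extensions of $g$. If $g\notin T^n$, the last move was another player's, and any strategy of $S_i^n$ compatible with the preceding history will do.

Every history before the switch is hopeful. Its earlier values differ from $1$ by persistence. Moreover, the chosen run is either followed forever or reaches a switch of value $1$, after which $\sigma$ has a winning run in $O^n$. So $\sigma\in S_i^n$ by (a), and $\sigma$ is optimal at these histories as well.

(d) Graft the strategies given by (c) at all one-state histories, and apply (b). Value $-1$ persists because $O^{n+1}\subseteq O^n$. Value $1$ persists by (b). ∎

### 3.2 Characterizing the surviving outcomes

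A history of $T^n$ is *helpful* for $i$ if it ends outside $V_i$ and has at least two successors in $T^n$ with $\mathrm{val}_i^n\ge0$.

**Lemma 3.3.** *A run $\rho\in O^n$ is compatible with a strategy of $S_i^{n+1}$ if and only if both of the following hold for the values $\mathrm{val}_i^n$:*

1. *no move of player $i$ along $\rho$ lowers the value;*
2. *$\rho\in\mathrm{Win}_i$, or some prefix has value $-1$, or all prefixes have value $0$ and infinitely many are helpful.*

*Proof.* Let $\rho$ be compatible with $\sigma\in S_i^{n+1}$. A move of $\sigma$ does not change $\chi^n(\sigma,\cdot)$, so Lemma 3.2(b) gives (1). If a prefix has value $1$, then $\rho$ is winning. Suppose that $\rho$ is losing and all values are $0$. After each prefix, some winning run of $O^n$ compatible with $\sigma$ branches off $\rho$, and it does so at a helpful history. This gives (2).

Conversely, take a strategy of $S_i^n$ compatible with $\rho$. Graft the strategies of Lemma 3.2(c) at the other initial states, and at all histories of $T^n$ where another player has just left $\rho$. It remains to show that the resulting strategy $\sigma$ is optimal at each prefix $h$ of $\rho$. This is trivial for value $-1$.

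Suppose that $h$ has value $1$. By (1) and (V2), so do all later prefixes and all later deviations in $T^n$. By (2) the run $\rho$ is winning. Hence $\chi^n(\sigma,h)=1$.

Suppose that $h$ has value $0$. We need one winning run in $O^n(\sigma,h)$, so assume that $\rho$ is losing. If all values are $0$, a later helpful prefix offers a deviation of nonnegative value. Otherwise the value drops from $0$ to $-1$. By (1) this happens on another player's move, and by (V1) that player has an alternative of nonnegative value. In both cases $\sigma$ has a winning run after the deviation. ∎

### 3.3 Inductive computation of values

*Proof of Theorem 3.1.* By induction on $n$ we prove (a), (b) and the following statement.

> (†) A run $\rho\in O^n$ is compatible with a strategy of $S_i^{n+1}$ if and only if the moves of $i$ along $\rho$ lie in $E^{n+1}$ and $\rho\in\mathrm{Win}_i\cup\mathsf{GF}K_i^{n+1}$.

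The equality $O^n=R^n$ is trivial for $n=0$, and otherwise follows from (†) at $n-1$. Every state starts a run of $O^n$. By prefix-independence, $T^n$ therefore consists of all histories of $(V,E^n)$. The criterion for value $-1$ is now (V1). We also note:

> (∗) If $u\notin V_i\cup U_i^n$ has two $E^n$-successors with $\mathrm{val}_i^n\ge0$, then $u\in K_i^n$.

Indeed $\mathrm{val}_i^n(u)\ge0$, and persistence gives $u\in H_i^m$ for all $m<n$. In particular $H_i^n\subseteq K_i^n$.

*Value 1 implies that $\Omega_i^n$ can be enforced.* Let $\sigma\in S_i^n$ satisfy $\chi^n(\sigma,h)=1$. After $h$, this strategy stays in $E^n$ as long as the other players do. Let $\rho$ be a compatible continuation in $(V,E^n)$ that avoids $U_i^n$ and is losing. Then $\rho\notin R^n$. Winning runs of $O^n(\sigma,h)$ branch off $\rho$ infinitely often, and (∗) applies at each branching state. Thus $\rho\in\mathsf{GF}K_i^n\setminus R^n$.

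*The converse.* Let $\theta$ enforce $\Omega_i^n$ from $v$. Outside the extensions of $h$, let $\sigma$ copy a strategy of $S_i^n$ compatible with $h$. From $h$ on, let it follow $\theta$ until the history leaves $T^n$ or ends in $U_i^n$. At that point it switches to a compatible strategy of $S_i^n$, as in Lemma 3.2(c).

Let $\rho$ be an outcome of $\sigma$ through $h$ against a profile $\tau\in S^n_{-i}$. We claim that $\rho\in O^n\cap\mathrm{Win}_i$.

- If a switch occurs, then $\rho$ is compatible with a strategy of $S_i^n$, so $\rho\in O^n$. The switch therefore occurred in $U_i^n$, and $\rho$ is winning by Lemma 3.2(b).
- Otherwise $\rho$ is a run of $(V,E^n)$ in $\mathrm{Win}_i\cup(\mathsf{GF}K_i^n\setminus R^n)$. If $\rho\in O^m$ with $m<n$, then (†) makes it compatible with a strategy of $S_i^{m+1}$. It is also compatible with $\tau$, so $\rho\in O^{m+1}$. Hence $\rho\in O^n=R^n$, and $\rho$ must be winning.

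The claim and persistence show that the extensions of $h$ before the switch are hopeful. So $\sigma\in S_i^n$ by Lemma 3.2(a), and the claim gives $\chi^n(\sigma,h)=1$. This proves (b), and values depend only on the last state.

*Proof of (†).* Condition (1) of Lemma 3.3 says that the moves of $i$ lie in $E^{n+1}$. Assume this, and let $\rho\in R^n$ be losing, so that $\rho\in\mathsf{GF}K_i^n$. The values $1$ and $-1$ are absorbing along $\rho$.

If $\rho$ reaches value $-1$, then (2) and $\mathsf{GF}K_i^{n+1}$ both hold. If it reaches value $1$, both fail. Otherwise both are equivalent to $\mathsf{GF}H_i^n$, because $H_i^n\subseteq K_i^n$.

*Proof of (c).* The sets $E^n$ and $K_i^n$ decrease, which gives the bound. If they do not change, then $O^{n+1}=O^n$. By Lemma 3.2(b), all strategies of $S_i^{n+1}$ compatible with a given history then have the same $\chi^{n+1}$ there. So they are all optimal, and $S^{n+2}=S^{n+1}$. ∎

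## 4 Muller objectives and assume-guarantee games

**Theorem 4.1.** *Let $\Gamma$ be any class of Muller types.*

*(a) The values and the sets $E^n$ and $K_i^n$, for all rounds up to stabilization, are computable in polynomial time with an oracle for $\mathrm{AG}(\Gamma)$.*

*(b) $\mathrm{WC}(\Gamma)$ is decidable in polynomial time with oracles for $\mathrm{AG}(\Gamma)$ and $\mathrm{Run}(\Gamma)$.*

*(c) Both $\mathrm{AG}(\Gamma)$ and $\mathrm{Run}(\Gamma)$ reduce to $\mathrm{WC}(\Gamma)$ in logarithmic space.*

### 4.1 From elimination to assume-guarantee games

We must remove the sets $K_j^n$ from $\Omega_i^n$. The key observation is that $K_j^n$ matters only in regions where player $j$ makes all the choices.

Fix $n$ and omit it from $K_j$, $U_j$, $R$ and $\Omega_i$. Let $Q$ be a strongly connected component of $(V,E^n)$ that contains an edge. By (V2) and the definition of $E^n$, each $U_j$ is closed under $E^n$-successors. So it contains $Q$ or is disjoint from it. Put $J=\{j\mid Q\subseteq U_j\}$, and note that $K_j\cap Q=\emptyset$ for $j\in J$.

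A state of $Q$ is *branching* if it has at least two successors in $Q$. Suppose that some states of $Q$ have been declared terminal. For $j\notin J$, consider the subgraph induced by the nonterminal states of $Q\setminus K_j$. Its strongly connected components that contain an edge are the *$j$-zones*.

**Lemma 4.2.** *Suppose that $Q$ has a branching state, and let $\rho$ be a run through nonterminal states of $Q$.*

*(a) The branching states of a $j$-zone belong to $j$. The zones of all players are pairwise disjoint.*

*(b) If $\rho$ eventually stays in a $j$-zone, then $\rho\in\mathsf{GF}K_{j'}$ for all $j'\notin J\cup\{j\}$. It is in $R$ if and only if it is winning for all players of $J\cup\{j\}$.*

*(c) If $\rho$ eventually stays in no zone, then $\rho\in\mathsf{GF}K_j$ for all $j\notin J$. It is in $R$ if and only if it is winning for all players of $J$.*

*Proof.* Let $j\notin J$, let $u\notin V_j$ be branching, and let $m<n$. Then $\mathrm{val}_j^m(u)\ne1$ by persistence. If this value is $0$, the successors of $u$ in $Q$ have nonnegative values because they can reach $u$, and so $u\in H_j^m$. It follows that $K_j$ contains every branching state outside $V_j$.

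Next suppose that a $j$-zone and a $j'$-zone share a state. Follow the unique successors in $Q$ from that state until the first branching state. This state lies in both zones, so $j=j'$ and the zones coincide. This proves (a).

Every cycle of $Q$ contains a branching state. In a $j$-zone that state belongs to $j$, and hence to $K_{j'}$ for every $j'\notin J\cup\{j\}$. This gives (b). A run that eventually avoids $K_j$, with $j\notin J$, ends in a $j$-zone. This gives (c). ∎

**Lemma 4.3.** *Consider a zero-sum game with $N$ states and with disjoint sets of nonterminal states, called zones. Each zone has a controller, whose opponent has no choice inside it. Suppose that a run which eventually stays in one zone is lost by its controller, and that all other runs are decided by a Muller condition.*

*Then the winners are the same in the following game: a controller loses as soon as the play spends more than $N^2$ consecutive steps in one of his zones, and all infinite runs are decided by the Muller condition.*

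*Proof.* The first game is determined. Take a winning strategy of either player. Whenever the play enters one of his zones, the strategy determines a finite path through the zone and an exit edge.

Remove the cycles between successive first visits to states on this path, and after the last first visit. The resulting path has the same endpoints, the same set of states, and at most $N^2$ positions. The player follows it, takes the same exit, and continues as if he had followed the long path.

He never exceeds the bound. Unless his opponent does, the real and simulated plays reach the same terminal or visit the same states infinitely often. So he wins the second game. ∎

*Proof of Theorem 4.1(a) and (b).* By Theorem 3.1 there are polynomially many rounds, so it suffices to compute the values in one round.

*Value 1.* We solve the game $\Omega_i$, with player $i$ as Eve and the other players as Adam. We treat the components $Q$ in reverse topological order. Components without an edge, and components inside $U_i$, are immediate. So assume $i\notin J$.

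If a state has an edge leaving $Q$ towards a state won by the same side, make it a terminal won by that side. Delete all edges leaving $Q$. If $Q$ is a simple cycle, the unique play is evaluated with one query per objective.

Otherwise Lemma 4.2 applies. Eve controls the $i$-zones and Adam controls the others. For each zone, ask whether it contains a run won by its controller:

- in an $i$-zone, this is a run in $\mathrm{Win}_i$;
- in a $j$-zone with $j\ne i$, it is a run that is winning for all of $J\cup\{j\}$ and losing for $i$.

These are instances of $\mathrm{AG}(\Gamma)$ in which one side owns all states. If the answer is yes, the controller wins from the whole zone, and we make its states terminals. If it is no, he loses every run that stays there.

On runs that stay in no zone, Lemma 4.2(c) shows that $\Omega_i$ coincides with
$$\Big(\bigwedge_{j\in J}\mathrm{Win}_j\Big)\Rightarrow\mathrm{Win}_i .$$
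By Lemma 4.3, a product with a counter up to $|V|^2$ therefore turns the game into an instance of $\mathrm{AG}(\Gamma)$.

*Value $-1$ and the final question.* Both ask whether a reachable component $Q$ contains a run of $R\cap\Phi$. For value $-1$ we have $\Phi=\mathrm{Win}_i$. For the final question, $\Phi$ is the required combination of wins and losses.

Give all of $Q$ and all zones to Adam, with objective $R\cap\Phi$, and repeat the argument. Each query asks for a run that satisfies $\Phi$ and some of the players' objectives. This is an instance of $\mathrm{Run}(\Gamma)$. When $\Phi=\mathrm{Win}_i$, it is also decided by an instance of $\mathrm{AG}(\Gamma)$ with a false guarantee. ∎

### 4.2 From assume-guarantee games to elimination

A *chain* is a sequence $\mathcal A_1,\dots,\mathcal A_N$ of assume-guarantee games. Each terminal of $\mathcal A_t$ is labelled *true*, *false*, $b_s$ or $\neg b_s$, with $s<t$. The bit $b_t$ is true if Eve wins $\mathcal A_t$ when she is awarded exactly the terminals whose labels are true.

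**Proposition 4.4.** *Deciding $b_N$ for chains with types in $\Gamma$ reduces to $\mathrm{WC}(\Gamma)$ in logarithmic space.*

*Proof.* Each bit will be decided by a race between its game and a clock. We may assume that every game has an assumption and a nonterminal initial state. Unless stated otherwise, a state below belongs to a player $d$, and a run is winning for everybody. There is a sink $\top$, and the remaining states are as follows.

- **Clock.** Put $c_0=\top$. For $1\le r\le2N$, a state $c_r$ belongs to a new player $q_r$ and has successors $c_{r-1}$ and $y_r$. The state $y_r$ has successors $\top$ and a sink $\bot_r$. Player $q_r$ loses in $\bot_r$ and, if $r>1$, in $\bot_{r-1}$.
- **Gadgets.** The gadget $G_t$ is a copy of the nonterminal part of $\mathcal A_t$, with Eve's states given to a new player $e_t$. Each assumption gets a new player, its *guard*. In front of every state we insert a path with one state for each guard of $G_t$. That state belongs to the guard and has an extra edge to $\top$. Let $a_t$ be the start of the path in front of the initial state.
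- **Objectives in gadgets.** A run that stays in $G_t$ is winning for a guard of $G_t$ if and only if it satisfies his assumption. It is winning for $e_t$ if and only if it satisfies the guarantee. The inserted states are neutral for these conditions. Player $e_t$ also loses in $\bot_{2t}$.
- **Terminals.** A terminal labelled *true* becomes $\top$. Every other terminal $x$ of $\mathcal A_t$ gets its own sink $\bot_x$, in which $e_t$ loses. If its label is *false*, then $x$ has successors $\top$ and $\bot_x$.
- **Switches.** A terminal $x$ labelled $b_s$ or $\neg b_s$ becomes a *switch* owned by $e_s$, with edges $x\to x^+\to a_s$ and $x\to x^-\to c_{2s}$. We add the edge $x^-\to\bot_x$ if the label is $b_s$, and $x^+\to\bot_x$ if it is $\neg b_s$.

The initial state is one more switch, labelled $\neg b_N$, whose sink is losing for a new player $e_{N+1}$. We ask whether $e_{N+1}$ can lose. Every run ends in a sink or in one gadget, so all these objectives have types in $\Gamma$.

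Player $d$ always wins, and a guard can guarantee a win by exiting to $\top$. These players have value $1$ everywhere. Their edges are never removed, and their sets $K^n$ are empty for $n\ge1$. Hence $\top$ remains reachable from every non-sink state, and no such state ever has value $-1$. Only $d$ has edges into the other sinks from outside. So an edge is removed exactly when it leads from value $1$ to value $0$ for its owner.

*The clock.* We claim that $\bot_r$ is reachable from $c_r$ in $E^n$ if and only if $n<r$. For $q_r$, the state $y_r$ always has value $0$. By induction on $r$, the state $c_{r-1}$ has value $1$ exactly from round $r-1$ on. So the edge $c_r\to y_r$ is first missing in $E^r$, which proves the claim. Consequently, $\mathrm{val}^n_{e_t}(c_{2t})=1$ if and only if $n\ge2t$.

*The gadgets.* Call a terminal $x$ of $\mathcal A_t$ *active in round $n$* if it is labelled *true*, or if $\bot_x$ is unreachable from $x$ in $E^n$. From $x$, player $e_t$ never moves and can lose only in $\bot_x$. So the active terminals are those of value $1$ for her.

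Let $Y^n$ be Eve's winning region in $G_t$ for the assume-guarantee objective, when she is awarded $\top$ and the active terminals. The sets $Y^n$ increase with $n$, and the states of $G_t$ with $\mathrm{val}^0_{e_t}=1$ lie in $Y^0$. We show by induction that, for $n\ge1$, the states of $G_t$ with $\mathrm{val}^n_{e_t}=1$ are exactly those of $Y^n$.

By (∗), every guard's state in $G_t\setminus U^n_{e_t}$ lies in $K^n_{e_t}$. So on runs that stay in $G_t\setminus U^n_{e_t}$, the objective $\Omega^n_{e_t}$ says that the guarantee holds or some assumption fails. The only edges of $G_t$ removed so far start in $U^n_{e_t}$, and $U^n_{e_t}\cap G_t\subseteq Y^{n-1}\subseteq Y^n$. Turning winning states into targets does not change a winning region. The claim follows from Theorem 3.1(b).

*The switches.* We show by induction on $t$ that, by round $2t+1$, every switch of $e_t$ has lost its edge to $x^-$ if $b_t$ is true, and its edge to $x^+$ otherwise. The other edge then stays forever, since every state keeps a successor.

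By the induction hypothesis, a terminal of $\mathcal A_t$ with a false label is never active. One with a true label is active from round $2t-1$ on. For $e_t$, the states $x^+$ and $x^-$ have the values of $a_t$ and $c_{2t}$.

If $b_t$ is true, then in round $2t-1$ the state $a_t$ has value $1$ and $c_{2t}$ still has value $0$. So the edge to $x^-$ is removed. If $b_t$ is false, then $a_t$ keeps value $0$ while $c_{2t}$ reaches value $1$ in round $2t$. So the edge to $x^+$ is removed.

The sink of the initial switch therefore remains reachable exactly when $b_N$ is true. ∎

*Proof of Theorem 4.1(c).* For $\mathrm{AG}(\Gamma)$, take $N=1$. For $\mathrm{Run}(\Gamma)$, give all states to an extra player with a constant objective. Then no strategy is dominated. ∎

### 4.3 Few colours and LTL objectives

**Corollary 4.5.** *Suppose that the players' Muller conditions are given by circuits and have $k$ colours in total. Then the winning coalition problem is solvable in time $(k^kN)^{O(1)}$, where $N$ is the input size. The problem is in EXPTIME for objectives given by nondeterministic Büchi automata, and 2EXPTIME-complete for LTL objectives.*

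*Proof.* The queries of Section 4.1 use only the players' colours and terminals, so (G3) gives the first claim.

A Büchi automaton has an equivalent deterministic parity automaton with exponentially many states and linearly many priorities. For an LTL formula, both bounds are one exponential higher [9, 12]. Take the product of the game with these automata and apply the first claim.

For hardness, give two players the objectives $\varphi$ and $\neg\varphi$. The winner of this zero-sum game has value $1$ in round $0$, so he wins every surviving outcome. Deciding the winner is 2EXPTIME-hard [13]. ∎

In particular, for fixed Muller types and a fixed number of players, the problem is in P.

## 5 The classification of Muller types

A Muller type $\mathcal F$ has

- a *conflict* if there are $X,Y\in\mathcal F$ with $X\cup Y\notin\mathcal F$;
- a *covered conflict* if such sets can be chosen with $X\cup Y\subset Z$ for some $Z\in\mathcal F$;
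- a *gap* if there are $X\subset Y\subset Z$ with $X,Z\in\mathcal F$ and $Y\notin\mathcal F$;
- a *dual conflict* if its complement has a conflict.

A covered conflict yields both a conflict and a gap. A pattern *occurs in $\Gamma$* if some member of $\Gamma$ has it. Our main result is the following.

**Theorem 5.1.** *Let $\Gamma$ be a finite nonempty set of Muller types. Then $\mathrm{WC}(\Gamma)$ is*

1. *PSPACE-complete if a covered conflict occurs;*
2. *$\Delta_3^p$-complete if a conflict and a gap occur, but no covered conflict;*
3. *$\Delta_2^p$-complete if exactly one of conflict and gap occurs;*
4. *NP-complete if neither of them occurs, but a dual conflict does;*
5. *P-complete if no pattern occurs.*

Hardness is under many-one reductions, which use logarithmic space in case 5.

**Example 5.2.** We check Figure 1. Büchi, co-Büchi and one-pair Rabin conditions have none of the patterns. A conjunction of at least two Büchi conditions has only a dual conflict. Its negation has a conflict and, being downward closed, no gap. Streett conditions are closed under union, and a pair $\mathsf{GF}a\Rightarrow\mathsf{GF}b$ gives the gap $\emptyset\subset\{a\}\subset\{a,b\}$.

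Consider the Rabin condition $\bigvee_r(\mathsf{GF}a_r\wedge\neg\mathsf{GF}b_r)$. With two pairs, $\{a_1,b_2\}$ and $\{a_2,b_1\}$ are in conflict, and $\{a_1\}\subset\{a_1,b_1\}\subset\{a_1,b_1,a_2\}$ is a gap. No conflict is covered. Indeed, suppose that a covering set satisfies the first pair. Then the rejected set $X\cup Y$ contains neither $b_1$ nor $a_1$. So $X$ and $Y$ both satisfy the second pair, and so does their union, a contradiction.

With three pairs, adding $a_3$ covers the conflict. For $(\mathsf{GF}a\wedge\mathsf{GF}b)\Rightarrow\mathsf{GF}c$, the conflict between $\{a\}$ and $\{b\}$ is covered by $\{a,b,c\}$.

### 5.1 Upper bounds

**Lemma 5.3.** *A type $\mathcal F$ with no covered conflict is the intersection of its downward closure with a Streett condition. If it has no gap, the Streett condition can be taken to be a conjunction of Büchi conditions. If it has no conflict, its downward closure is a co-Büchi condition.*

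*Proof.* Let $X\notin\mathcal F$ belong to the downward closure. We find a clause that holds on $\mathcal F$ and fails on $X$.

If no member of $\mathcal F$ is contained in $X$, take "some colour outside $X$ occurs". When there is no gap, this is the only case.

Otherwise the union $X^\circ$ of the members contained in $X$ is itself a member, because no conflict is covered. Choose $a\in X\setminus X^\circ$, and take "if $a$ occurs, then some colour outside $X$ occurs".

Finally, a type without conflicts has a largest member. Its downward closure just forbids the colours outside that member. ∎

**Lemma 5.4.** *Let $\Gamma$ be finite, with no covered conflict. Then $\mathrm{AG}(\Gamma)$ is in $\Delta_3^p$. It is in $\Delta_2^p$ if conflicts or gaps are absent, and in P if both are absent.*

*Proof.* First remove the attractors of the terminals. By Lemma 5.3, Adam's objective is $D\cap C$. Here $D$ is a downward closed property of the set of recurring states, testable in polynomial time. The objective $C$ is the intersection of a Streett condition with the negated guarantee.

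The guarantee has boundedly many colours. By (G1) and (G2), whether Adam can enforce $C$ is decidable in coNP. Without gaps, a round-robin counter merges the Büchi conditions into one, and (G3) gives polynomial time. Without conflicts, $D$ is a single co-Büchi condition, and it can be included in $C$ without affecting either bound. This settles the cases without conflicts.

In general, call a nonempty set $Q$ of states *good* if it satisfies $D$, Eve cannot leave it, and from each of its states Adam can enforce $C$ while staying in $Q$. Adam wins from a good set, since $D$ is downward closed.

Conversely, suppose that Adam wins from some state. Take a finite-memory winning strategy, and a reachable bottom component of the graph it induces on pairs of a state and a memory. Some winning run visits exactly the states of this component infinitely often. Its projection is therefore good.

So we obtain Adam's winning region by repeatedly finding a good set and removing his attractor to it. The search needs a $\Sigma_2^p$ oracle in general, and an NP oracle when there are no gaps. ∎

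*Upper bounds in Theorem 5.1.* Case 1 is the theorem of [3]. The problem $\mathrm{Run}(\Gamma)$ is in NP, by guessing the set of recurring states. Cases 2 and 3 thus follow from Theorem 4.1(b) and Lemma 5.4.

In case 4, Theorem 4.1(a) computes the final description $R^n$ in polynomial time. We then guess the set of recurring states of a suitable run.

In case 5, neither the types nor their complements have a conflict. By Lemma 5.3 they are all Streett conditions. So $\mathrm{Run}(\Gamma)$ is in P by (G2), and Theorem 4.1(b) applies. ∎

### 5.2 Lower bounds

**Lemma 5.5.** *A type with a gap can express $\mathsf{GF}A\Rightarrow\mathsf{GF}B$ for any sets $A,B$ of states.*

*Suppose now that $A$ and $B$ are disjoint and that every run visits $A\cup B$ infinitely often. Then a type with a conflict can express $\neg(\mathsf{GF}A\wedge\mathsf{GF}B)$. A type with a covered conflict can express $(\mathsf{GF}A\wedge\mathsf{GF}B)\Rightarrow\mathsf{GF}C$ for any set $C$.*

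*Proof.* Let $X,Y,Z$ witness the pattern. For a gap, label $B$ by $Z$, the rest of $A$ by $Y$, and all other states by $X$. For a conflict, label $A$ by $X$, $B$ by $Y$, and all other states by $\emptyset$. For a covered conflict, also add $Z$ to the labels in $C$. ∎

In the next three games the guarantee is false, $F$ is a formula in conjunctive normal form, and the play repeats a fixed sequence of choices, called a *pass*. The variables $\vec z$ are parameters, whose literals label terminals.

**Lemma 5.6.** *With a conflict, one can construct a game that Adam wins if and only if $\exists\vec x\,F(\vec z,\vec x)$.*

*Proof.* Add the clauses $x\vee\neg x$ for all $x$ in $\vec x$. In each pass, Adam chooses one literal in every clause. Choosing a literal $\ell$ over $\vec x$ visits a state of a set $A_\ell$. Choosing a parameter literal $\ell$ lets Eve either continue or move to a terminal labelled $\neg\ell$. The assumptions are $\neg(\mathsf{GF}A_x\wedge\mathsf{GF}A_{\neg x})$.

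Given a satisfying assignment, Adam wins by choosing true literals. Conversely, to win he must avoid false parameter literals, and the literals he chooses infinitely often must be consistent. They then satisfy $F$. ∎

**Lemma 5.7.** *With a conflict and a gap, one can construct a game that Adam wins if and only if $\exists\vec x\,\forall\vec y\,\neg F(\vec z,\vec x,\vec y)$. If $\vec x$ is empty, a gap suffices.*

*Proof.* In each pass, Adam assigns the variables $\vec x$, visiting $A_\ell$ for each literal $\ell$ that he makes true. He then chooses a clause, and Eve chooses a literal $\ell$ in it. A parameter literal leads to a terminal labelled $\ell$. Any other literal visits $B_\ell$ and ends the pass. The assumptions are:

- $\neg(\mathsf{GF}A_x\wedge\mathsf{GF}A_{\neg x})$ for each $x$ in $\vec x$;
- $\mathsf{GF}B_\ell\Rightarrow\mathsf{GF}A_{\neg\ell}$ for each literal $\ell$ over $\vec x$;
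- $\mathsf{GF}B_\ell\Rightarrow\mathsf{GF}B_{\neg\ell}$ for each literal $\ell$ over $\vec y$.

Suppose that the formula is false. For each assignment of $\vec x$, Eve fixes a satisfying assignment of $\vec y$, and she always chooses true literals. She wins at any terminal that is reached. If Adam's assignment changes infinitely often, an assumption of the first kind fails. Otherwise some true literal is chosen infinitely often, and its assumption fails.

Suppose that the formula is true, and let Adam always use a fixed witness for $\vec x$. Eve is left with a Rabin objective, so by (G1) it suffices to defeat her positional strategies. Such a strategy selects one literal per clause. It must select a false literal over $\vec x$ or $\vec z$, or two opposite literals over $\vec y$. Adam wins by repeating the corresponding clause, or by alternating the two corresponding clauses. ∎

**Lemma 5.8.** *With a covered conflict, $\mathrm{AG}(\Gamma)$ is PSPACE-hard.*

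*Proof.* Take a closed quantified Boolean formula with matrix $F$. In each pass the variables are assigned in order, the existential ones by Adam and the universal ones by Eve. Making $\ell$ true visits $A_\ell$. After Eve assigns $y$, Adam may visit an extra state $C_y$. The assumptions are:

- $\mathsf{GF}\bigcup_{\ell\in c}A_\ell$ for each clause $c$;
- $\mathsf{GF}C_y\Rightarrow\mathsf{GF}A_y$ and $\mathsf{GF}C_y\Rightarrow\mathsf{GF}A_{\neg y}$ for each universal $y$;
- $(\mathsf{GF}A_x\wedge\mathsf{GF}A_{\neg x})\Rightarrow\mathsf{GF}\{C_y\mid y\text{ universal and before }x\}$ for each existential $x$.

Lemma 5.5 expresses all of them, the first kind as implications from $\mathsf{GF}V$.

If the formula is true, Adam follows one fixed winning evaluation strategy in every pass. He visits $C_y$ exactly when $y$ has changed since the previous pass. An existential variable changes only if an earlier universal one does, so all assumptions hold.

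If the formula is false, Eve follows one fixed winning evaluation strategy. If the assignment stabilizes, a clause assumption fails. Otherwise, the first variable that changes infinitely often is an existential variable $x$. All earlier universal variables stabilize. So either the assumption for $x$ fails, or an assumption for one of these variables does. ∎

*Lower bounds in Theorem 5.1.* Case 1 follows from Lemma 5.8 and Theorem 4.1(c). Case 5 holds because $\mathrm{AG}(\Gamma)$ includes reachability games, which are P-hard.

For case 4, take the graph of Lemma 5.6 without parameters, in which Adam makes all choices. A dual conflict expresses the negations of its assumptions. So $\mathrm{Run}(\Gamma)$ is NP-hard, and Theorem 4.1(c) applies.

For cases 2 and 3, fix a polynomial-time machine with a $\Sigma_2^p$ oracle or an NP oracle, respectively, and an input. Pad its computation to a fixed number of queries. By the Cook–Levin construction, the answer to query $t$, as a function of the earlier answers $\vec z$, has the form $\exists\vec x\,\forall\vec y\,\neg F_t$ or $\exists\vec y\,F_t$, respectively. Acceptance and rejection, as functions of all the answers, can be written in the same form.

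Lemmas 5.6 and 5.7 turn these formulas into games. Either side may represent the answer "yes", since terminals can carry both $b_s$ and $\neg b_s$. We obtain a chain whose last bit is the verdict of the machine, and Proposition 4.4 completes the proof. ∎

## 6 Other ω-regular types

**Theorem 6.1.** *If a type $L$ is not a Muller type, then $\mathrm{WC}(\{L\})$ is PSPACE-hard and in EXPTIME.*

The upper bound follows from Corollary 4.5. We prove hardness in two cases.

### 6.1 Prefix-dependent types

*Proof when $L$ is not prefix-independent.* We first find finite words $w_1,w_0$ and ultimately periodic words $\alpha,\beta$ such that
$$w_0\alpha\notin L,\qquad w_0\beta\in L,\qquad w_1\beta\in L\Rightarrow w_1\alpha\in L.$$
By regularity there are a word $u$, an ultimately periodic word $\gamma$, and a choice of $\{w_0,w_1\}=\{\varepsilon,u\}$, such that $w_1\gamma\in L$ and $w_0\gamma\notin L$. If $w_0$ has a continuation in $L$, take an ultimately periodic one as $\beta$, and take $\alpha=\gamma$. Otherwise $w_0=u$ and $w_1=\varepsilon$. Then exchange $w_0$ and $w_1$, and take $\beta=\gamma$ and any ultimately periodic $\alpha\notin L$.

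Take a quantified Boolean formula in conjunctive normal form. The players are $d$, Adam, and one player per literal. Player $d$ assigns the existential variables and Adam the universal ones, in order. Making $\ell$ true emits $w_1$ for player $\ell$ and $w_0$ for player $\neg\ell$.

Adam then chooses a clause, and $d$ chooses a literal $\ell$ in it. Finally, player $\ell$ either *agrees* or *objects*, by entering a lasso that spells $\alpha$ or $\beta$ for him, respectively. The lassos are labelled so that $d$ always wins and Adam wins exactly after an objection. All other labels are neutral.

Suppose that the formula is false. Agreeing on a false literal is dominated. All of Adam's strategies survive the first round by Lemma 3.2(b), since both results are possible until the last choice. His falsifying strategy therefore gives the initial state value $1$ in round $1$. So he wins every surviving outcome.

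Suppose that the formula is true. There are finitely many strategies, so $S^*$ is nonempty. All strategies of $d$ survive. Take a surviving profile in which $d$ follows a verifying strategy, so that the outcome reaches a true literal $\ell$.

Change the strategy of player $\ell$ so that it agrees at this history. The new strategy is at least as good as the old one against every profile. Any strategy dominating it would thus dominate the old one, so it survives as well. Hence Adam loses some surviving outcome. ∎

### 6.2 Prefix-independent types

*Proof when $L$ is prefix-independent.* We use standard facts on finite monoids [11]. Choose a morphism $\mu$ from $\Sigma^*$ to a finite monoid with two properties. Membership in $L$ of an infinite product of nonempty words depends only on their images. The image of a word determines its set of colours, called its *content*.

An idempotent $\mu(w)$, with $w$ nonempty, is *accepted* if $w^\omega$ is. By Ramsey's theorem and prefix-independence, every infinite word has the status of an idempotent whose content is its set of recurring colours.

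Since $L$ is not a Muller type, some nonempty set $B$ of colours is the content of both an accepted and a rejected idempotent of $M=\mu(B^*)$. For $f,e\in M$, write $f<e$ if $MfM\subsetneq MeM$.

The idempotents in the minimal ideal of $M$ have content $B$. They are conjugate, so they have the same status. Let $L'$ be whichever of $L$ and its complement rejects them. Let $e$ be a minimal idempotent of content $B$ that is accepted by $L'$. Then $L'$ rejects all idempotents $f<e$. By Ramsey's theorem, it rejects every word over $B$ with infinitely many disjoint factors whose images are below $e$.

The element $e$ is not in the minimal ideal. Take a shortest word $wa$ over $B$, with $a$ a letter, such that $e\mu(wa)<e$. Then $r_0=e\mu(w)$ generates the same ideal as $e$. As $M$ is finite, $r_0t_0=e$ for some $t_0\in M$. Since $a$ is in the content of $e$, we can also write $e=r_1t_1$ with $t_1\in\mu(a)M$. Thus
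$$r_0t_0=r_1t_1=e,\qquad r_0t_1<e.$$
We identify these elements with fixed words over $B$. They implement a one-bit register: $r_b$ writes $b$, and $t_c$ reads the register while claiming that it holds $c$. A register that is used infinitely often and always read correctly spells a word of $L'$. If a stored $0$ is read as $1$ infinitely often, the word is outside $L'$.

Now consider a deterministic program that tests and sets Boolean variables. Acceptance from the all-zero valuation is PSPACE-complete. By adding a binary step counter, we may assume that the program halts from every configuration.

Give each variable two registers, one for its value and one for its negation. The graph follows the control graph of the program. At each access to a variable, the path guesses its current value $c$. If the new value is $b$, it emits $t_cr_b$ on the first register and $t_{1-c}r_{1-b}$ on the second.

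Each pass begins by setting all variables to $0$. Acceptance starts a new pass. Rejection leads to a sink in which the registers spell words outside $L'$.

If the program accepts, correct guesses put the words of all registers in $L'$. Conversely, every wrong guess reads a stored $0$ as $1$ in one of the two registers. So a run that puts all these words in $L'$ has finitely many wrong guesses. It then contains a complete correct pass, which must accept.

Make each register a player who owns no state, and give all states to a player with a constant objective. Every run survives the elimination. Require all register players to win if $L'=L$, and to lose otherwise. This completes the reduction. ∎

Both bounds of Theorem 6.1 are attained. Safety and reachability are PSPACE-complete by [3]. For the other bound we have the following.

**Proposition 6.2.** *Let $L\subseteq\{a,b,\sharp\}^\omega$ consist of the words in which, after erasing $\sharp$, the factors $aa$ and $bb$ occur finitely often. Then $\mathrm{WC}(\{L\})$ is EXPTIME-complete.*

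*Proof.* In the previous proof we have $B=\{a,b\}$ and $L'=L$. Apply its construction to an alternating program, for which acceptance is EXPTIME-complete. Eve makes the universal choices and wins upon rejection. Adam makes the other choices and all guesses. The registers are the assumptions, and the guarantee is false.

If the program accepts, Adam wins by guessing correctly. Otherwise Eve follows a rejecting strategy in each pass for as long as the guesses are correct. Adam then either reaches rejection or guesses wrongly infinitely often, and he loses in both cases.

The proof of Proposition 4.4 uses only prefix-independence, a neutral letter and constant objectives. It therefore reduces this game to $\mathrm{WC}(\{L\})$. ∎

## 7 Conclusion

For Muller objectives, iterated elimination of dominated strategies is polynomial-time equivalent to solving assume-guarantee games. This refines the PSPACE-completeness theorem of [3] into a complete classification with five levels, and it settles the case of LTL objectives.

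Two questions remain open. The first is which of the types of Section 6 give a problem in PSPACE. The second is what the classification becomes for languages without a neutral letter.
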